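\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}
\newcommand{\D}{{\mathbb D}} \newcommand{\T}{{\mathbb T}} \newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\al}{\alpha} \newcommand{\ga}{\gamma} \newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon} \newcommand{\ze}{\zeta} \newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta} \newcommand{\vp}{\varphi} \newcommand{\om}{\omega}
\newcommand{\ka}{\kappa} \newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}} \newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}

\begin{document}

\title{On the Bieberbach problem with prescribed second coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Univalent functions, coefficients, second coefficient, Hayman index, integral means, L\"owner equation}

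\begin{abstract}
We determine, up to an error that tends to zero, the largest $n$-th coefficient of a normalized univalent function with $|a_2|=\al$. It equals $4\la^2e^{2-4\la}\,n+O(1/n)$, where $\la=1/(2-\sqrt{2-\al})$, uniformly for $0\le\al\le2$. More generally, if a positive Lipschitz functional $\Gamma$ dominates the Hayman index on the class $S$, then $|a_n|\le n\Gamma(f)+O(n^{-1/5})$ uniformly on $S$. We also find the asymptotically sharp form of Baernstein's inequality for the integral means of order $p>1/2$ when $|a_2|$ is given.
\end{abstract}

\maketitle

\section{Introduction}

We write $S$ for the class of functions $f(z)=z+a_2z^2+a_3z^3+\ldots$ that are univalent in the unit disk $\D$, $k(z)=z/(1-z)^2$ for the Koebe function, and $M_p(r,f)$ for the $L^p$ mean of $f$ on $|z|=r$. The theorems of de Branges \cite{dB85} and Baernstein \cite{Ba74} give the sharp bounds
$$
|a_n|\le n \qquad\text{and}\qquad M_p(r,f)\le M_p(r,k), \qquad f\in S.
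$$
The question of how the estimates for $S$ improve when $|a_2|$ is known goes back to Gronwall \cite{Gr20}. Chuaqui, Efraimidis and Hern\'andez \cite{CEH25} recently showed that for convex functions $|a_2|$ controls the order of growth of the coefficients and the Hardy exponent, whereas in $S$ the Hardy exponent remains $1/2$ for every value of $|a_2|$. In the full class it is therefore the constants that have to be found. We find them in this article.

\vskip.2cm
\noindent\textbf{Coefficients.} For $0\le\al\le2$ let
$$
A_n(\al)=\max\{\,|a_n| : f\in S,\ |a_2|=\al\,\}.
$$
Before de Branges' theorem, this quantity was estimated in order to prove the Bieberbach conjecture for small $|a_2|$; see \cite{Ah73, Bs83, Eh74, Il73}. The strongest published estimate known to us that covers all $n$ and $\al$ is due to Aharonov and Bshouty \cite{AB16}. Up to a bounded term it reads $A_n(\al)\le(1-y)e^y\,n$ with $y=(4-\al^2)/8$, and for $\al=0$ the constant is $0.824\ldots$

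More is known about the asymptotics of a single function. Hayman's regularity theorem \cite{Hay55} states that $|a_n|/n$ converges to the \emph{Hayman index}
$$
\ga(f)=\lim_{r\to1}(1-r)^2M_\infty(r,f),
$$
and Jenkins' solution of Gronwall's growth problem gives the following sharp bound; see also \cite[\S5.5]{Du83}.

\begin{theoremO}[\cite{Je54, Hay55}]\label{thm-J}
Every $f\in S$ satisfies $\ga(f)\le j(|a_2|)$, where
$$
j(\al)=4\la^2e^{2-4\la},\qquad \la=\frac1{2-\sqrt{2-\al}}.
$$
\end{theoremO}

These two facts do not bound $A_n(\al)$, since the convergence in Hayman's theorem is not uniform on $S$ and can be arbitrarily slow \cite{Sh72}. Our main result is that Jenkins' constant nevertheless determines $A_n(\al)$ up to an error that tends to zero.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that
$$
\big|A_n(\al)-j(\al)\,n\big|\le\frac Cn,\qquad n\ge2,\quad 0\le\al\le2.
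$$
In particular, $|a_n|\le j(|a_2|)\,n+C/n$ for every $f\in S$.
\end{theorem}

For example, if $a_2=0$ then the best constant is $j(0)=(6+4\sqrt2)e^{-2-2\sqrt2}=0.0932\ldots$

\vskip.2cm
\noindent\textbf{Majorants of the Hayman index.} The passage from the Hayman index to the coefficients is not special to $a_2$. We call $\Gamma:S\to(0,\infty)$ a \emph{majorant} if $\ga\le\Gamma$ on $S$ and, for some $r_0<1$ and $C_0>0$,
$$
|\Gamma(f)-\Gamma(g)|\le C_0\max_{|z|\le r_0}|f(z)-g(z)|,\qquad f,g\in S.
$$
The last condition holds for any Lipschitz function of finitely many coefficients or values of $f$. Since $(\log j)'=\la^2$, the functional $j(|a_2|)$ is a majorant.

\begin{theorem}\label{thm-general}
For every majorant $\Gamma$ there is a constant $C$ such that
$$
|a_n|\le\Gamma(f)\,n+Cn^{-1/5},\qquad f\in S,\quad n\ge2.
$$
\end{theorem}

\vskip.2cm
\noindent\textbf{Integral means.} The same constants appear in Baernstein's inequality.

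\begin{theorem}\label{thm-means}
Let $1/2<p<\infty$. If $\Gamma$ is a majorant then $M_p(r,f)\le(\Gamma(f)+o(1))M_p(r,k)$ as $r\to1$, uniformly on $S$. Moreover, uniformly in $\al\in[0,2]$,
$$
\lim_{r\to1}\ \max_{f\in S,\ |a_2|=\al}\ \frac{M_p(r,f)}{M_p(r,k)}=j(\al).
$$
\end{theorem}

\vskip.2cm
\noindent\textbf{The method.} Theorem~\ref{thm-means}, and the other two theorems with an error $o(n)$, follow by combining the theorems of de Branges and Baernstein with Hayman's method of limits in a half-plane \cite{Hay58}; see also \cite{Bo65, Ham82}. Most of our work goes into passing from $o(n)$ to $o(1)$.

We first show, by means of Brickman's decomposition \cite{Br70}, that the set omitted by an extremal function crosses a long annulus as a single arc. We then straighten the part of this set in $|w|\le R$ by a conformal map. This gives a factorization $f=\Psi\circ g$ in which $g$ is controlled by de Branges' theorem and $\Psi$ by the bound for the Hayman index. The interaction of the two factors is estimated by applying de Branges' theorem at every dyadic scale between $R$ and $n^2$. One step uses compactness, so our constants $C$ are not explicit. We do not claim that the error exponents are optimal.

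Section~\ref{sect-prelim} collects classical tools, and Theorem~\ref{thm-means} is proved in Section~\ref{sect-limits}. Sections~\ref{sect-omitted} and~\ref{sect-straight} study the extremal functions, and Theorem~\ref{thm-general} follows in Section~\ref{sect-general}. In Section~\ref{sect-remainder} we prove a stable form of Theorem~\ref{thm-J}, from which Theorem~\ref{thm-main} is deduced in Section~\ref{sect-main}.

\section{Preliminaries}\label{sect-prelim}

Throughout, $\Gamma$ is a fixed majorant. It has a positive minimum because $S$ is compact. Constants $C$ may depend on $\Gamma$ and on the exponent $p$, but on nothing else unless we say so. We write $a_n(F)$ for the $n$-th Taylor coefficient of $F$, and double integrals are taken with respect to area. Standard facts on $S$ and on L\"owner's equation can be found in \cite{Du83}.

\vskip.2cm
\noindent\textbf{Growth.} For $f\in S$ the ratio $|f(re^{i\theta})|/k(r)$ is non-increasing in $r$. Hence the continuous functionals $\ga_r(f)=M_\infty(r,f)/k(r)$ decrease to $\ga(f)$, and Dini's theorem applied to $(\ga_r-\Gamma)^+$ gives
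\be\label{dini}
\ga_r(f)\le\Gamma(f)+o(1)\quad\text{as } r\to1,\text{ uniformly on }S.
\ee
Goluzin's two-point inequality \cite[\S4.4]{Du83} implies
\be\label{goluzin}
\Big|\frac1{f(z)}-\frac1{f(z')}\Big|\ge(1-r^2)\,|z-z'|,\qquad |z|=|z'|=r.
\ee
In its general form, Baernstein's theorem says that $k$ maximizes the circular means of every convex non-decreasing function of $\log|f|$. Applying it to $\log^+(e|f|/s)$ we get, for $s>0$ and $p>1/2$,
\be\label{weak}
\big|\{\theta:|f(re^{i\theta})|>s\}\big|\le Cs^{-1/2},\qquad
\int_0^{2\pi}\min\{|f(re^{i\theta})|,s\}^p\,d\theta\le Cs^{p-1/2}.
\ee

\vskip.2cm
\noindent\textbf{Area integrals.} Let $U_n=\{1-\frac1n<|z|<1\}$, $n\ge2$. For $F$ holomorphic in $\D$, Cauchy's formula and the Cauchy--Schwarz inequality give, respectively,
\be\label{coef}
|a_n(F)|\le\iint_{U_n}|F'|
\ee
and
\be\label{point}
|F(z)-F(0)|^2\le\frac1\pi\log\frac1{1-|z|^2}\iint_\D|F'|^2 .
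\ee

\vskip.2cm
\noindent\textbf{Maps of a slit sphere.} Let $I$ be a closed radial segment in $0<|w|\le\ell$. We denote by $\Sigma(I)$ the class of univalent maps $\Psi$ of $\Ch\setminus I$ with $\Psi(0)=0$, $\Psi'(0)=1$ and $\Psi(w)\sim\ka w$ at infinity, for some $\ka\ne0$. Put
$$
u(w)=\log\frac{\Psi(w)}{\ka w},\qquad u(\infty)=0,\qquad E=\re u(0)=-\log|\ka|.
$$
The image of $\{\ve<|w|<1/\ve\}\setminus I$ has logarithmic area at most $4\pi\log\frac1\ve-2\pi E+o(1)$. This area equals $\iint|1/w+u'|^2=4\pi\log\frac1\ve-4\pi E+\iint|u'|^2+o(1)$. Thus we have the classical extremal property of radial slits,
\be\label{radial}
\iint|u'|^2\le2\pi E,\qquad\text{so that}\quad|\ka|\le1.
\ee

The function $\ka\ell/\Psi(\ell/z)$ lies in $S$. Hence $|\Psi-\ka w|\le C\ell$ and $|\Psi'-\ka|\le C\ell^2/|w|^2$ for $|w|\ge2\ell$, and by univalence $|\Psi|\le C\ell$ for $|w|\le2\ell$. If $g\in S$ omits $I$ and $F=\Psi\circ g\in S$, it follows that
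\be\label{compare}
|F-\ka g|\le C\ell,\qquad |F'-\ka g'|\le C\ell^2\big(|(1/F)'|+|(1/g)'|\big).
\ee
In particular $\ga(\Psi\circ k)=|\ka|$ when $k$ omits $I$.

\vskip.2cm
\noindent\textbf{Jenkins' functions.} We need a description of the extremal functions in Theorem~\ref{thm-J}. Given $\al$, let $T=2\log(2\la)$ and $N(t)=2\la e^{-t/2}$, and consider
$$
\dot w=-Nw\,\frac{1+4w}{N+4w},\qquad 0\le t\le T.
$$
The substitution $w=k(\ze)$ turns this into the L\"owner--Kufarev equation
$$
\dot\ze=-\ze\,\frac{1-\ze^2}{1-2(1-2/N)\ze+\ze^2},
$$
where the fraction has positive real part since $N\ge1$. So solutions starting in $k(\D)$ exist up to time $T$. The same is true of solutions starting in $|w|>\ell$, for an absolute constant $\ell$, because $\dot w=-Nw+O(1)$ at infinity. Therefore $\Psi_\al:w(0)\mapsto e^Tw(T)$ belongs to $\Sigma([-\ell,-\frac14])$, with $\ka=\exp(T-\int_0^TN\,dt)=j(\al)$. The function $J_\al=\Psi_\al\circ k\in S$ satisfies
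\be\label{Jal}
a_2(J_\al)=2-4\int_0^T\Big(1-\frac1N\Big)e^{-t}dt=\al,\qquad |J_\al-j(\al)k|\le C.
\ee

\section{Limits in a half-plane and integral means}\label{sect-limits}

The next lemma follows the method of \cite{Hay58}.

\begin{lemma}\label{lem-limit}
Let $f_\nu\in S$ and let $n_\nu\to\infty$ be real numbers. Assume that $\limsup_\nu\ga_{\exp(-x/n_\nu)}(f_\nu)\le\sigma$ for every $x>0$. Then
$$
\limsup_{\nu\to\infty}\frac{M_p(e^{-1/n_\nu},f_\nu)}{M_p(e^{-1/n_\nu},k)}\le\sigma,\qquad \frac12<p<\infty,
$$
and, if the $n_\nu$ are integers, $\limsup_\nu|a_{n_\nu}(f_\nu)|/n_\nu\le\sigma$.
\end{lemma}

\begin{proof}
Write $n=n_\nu$ and $F_\nu(\ze)=n^{-2}f_\nu(e^{-\ze/n})$ for $\re\ze>0$, so that $|F_\nu(\ze)|\le(\re\ze)^{-2}$. We regard $F_\nu(1+iy)$ as a function on $|y|\le\pi n$, extended by zero. Then
\be\label{rescaled}
\begin{split}
n^{1-2p}M_p^p(e^{-1/n},f_\nu)&=\frac1{2\pi}\int|F_\nu(1+iy)|^p\,dy,\\
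\frac{a_n(f_\nu)}n&=\frac1{2\pi}\int F_\nu(1+iy)\,e^{1+iy}\,dy,
\end{split}
\ee
and by \eqref{weak},
\be\label{tails}
\int\min\{|F_\nu(1+iy)|,\ve\}^p\,dy\le C\ve^{p-1/2}.
\ee

We claim that, for any sequence in $S$, if $F_\nu\to F$ locally uniformly and $F(1)\ne0$, then $F_\nu(1+iy)\to F(1+iy)$ in $L^p(\mathbb R)$ for all $p>1/2$. Indeed, \eqref{goluzin} gives $|1/F_\nu(1+iy)-1/F_\nu(1)|\ge|y|/C$ for $|y|\le\pi n$. So $|F_\nu(1+iy)|\le\ve$ outside an interval independent of $\nu$, and \eqref{tails} controls the tails.

To prove the lemma we may pass to subsequences and rotate. We therefore assume that $|f_\nu|$ attains its maximum on $|z|=e^{-1/n}$ at $e^{-1/n}$, and that $F_\nu\to F$. If $F(1)=0$ then both integrals in \eqref{rescaled} tend to zero by \eqref{tails}. For $k$ the first one has a positive limit, so we are done in this case.

If $F(1)\ne0$ then $F$ is univalent and zero-free by Hurwitz' theorem, and $|F(x)|\le\sigma/x^2$ for $x>0$. For integers $m\ge1$ write
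$$
F\Big(2m\,\frac{1-z}{1+z}\Big)=F(2m)+\frac{b_m}{m^2}\,g_m(z),\qquad g_m\in S.
$$
The one-quarter theorem gives $|b_m|\le4m^2|F(2m)|\le\sigma$. Also
$$
b_m\,m^{-2}g_m(e^{-\ze/m})=F\Big(2m\tanh\frac\ze{2m}\Big)-F(2m)\to F(\ze).
$$
Along a subsequence $b_m\to b$, where $0<|b|\le\sigma$, and $F/b$ is the limit associated with the sequence $g_m$. By the claim, \eqref{rescaled}, and the theorems of Baernstein and de Branges for $g_m$,
$$
\int|F(1+iy)|^pdy\le\sigma^p\int\frac{dy}{|1+iy|^{2p}},\qquad
\Big|\frac1{2\pi}\int F(1+iy)e^{1+iy}dy\Big|\le\sigma.
$$
Applying the claim to $f_\nu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-means}]
Suppose that $r_\nu=e^{-1/n_\nu}\to1$ and $\Gamma(f_\nu)\to\sigma$. Then Lemma~\ref{lem-limit} applies by \eqref{dini}, and this proves the uniform upper bound. For the last assertion take $\Gamma=j(|a_2|)$. The matching lower bound comes from \eqref{Jal}, since $M_p(r,k)\to\infty$.
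\end{proof}

\section{Extremal functions and their omitted set}\label{sect-omitted}

\begin{lemma}\label{lem-pair}
There is $R_*$ with the following property. If $R_*\le R\le n^2/R_*$, then no two functions $f_1,f_2\in S$, for which $1/f_1-1/f_2$ is a constant of modulus $1/R$, can both satisfy
$$
|a_n(f_i)|\ge(1-R^{-1/2})\,n\,\Gamma(f_i).
$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such pairs with $t=R^{-1/2}\to0$ and $nt\to\infty$. We suppress the index and pass to subsequences freely. Then $f_1$ and $f_2$ have a common limit, so $\Gamma(f_i)\to\sigma>0$ for $i=1,2$.

Let $t'=\sqrt{t/n}$, so that $t'/t\to0$ and $nt'\to\infty$. By Lemma~\ref{lem-limit} and the monotonicity of $\ga_r$ we have $\liminf\ga_{\exp(-t')}(f_i)\ge\sigma$. Choose $\eta_i\in\T=\partial\D$ so that $|f_i|$ attains its maximum on $|z|=e^{-t'}$ at $\eta_ie^{-t'}$. Monotonicity along this radius gives a lower bound and \eqref{dini} an upper bound, whence
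$$
|f_i(\eta_ie^{-xt})|/k(e^{-xt})\to\sigma\qquad\text{for every }x>0.
$$
Thus $t^2f_i(\eta_ie^{-t\ze})\to F_i(\ze)$, where $F_i$ is univalent and zero-free in $\re\ze>0$ and $|F_i(x)|=\sigma/x^2$. The derivative of $F_i(\frac{1-z}{1+z})/F_i(1)$ at $z=0$ has real part $4$. By the case of equality in the one-quarter theorem this function is $1+4k$. That is, $1/F_i(\ze)=c_i\ze^2$ with $c_i\ne0$.

Now $1/f_2=O(t^2)$ at both $\eta_1e^{-t}$ and $\eta_2e^{-t}$, so $|\eta_1-\eta_2|=O(t)$ by \eqref{goluzin}. We may therefore write $\eta_1=\eta_2e^{-ity}$ with $y\to y_0$. In the limit, the relation between $f_1$ and $f_2$ says that $c_1\ze^2-c_2(\ze+iy_0)^2$ is a constant of modulus one. This is impossible.
\end{proof}

Let
$$
\Lambda_n=\max_{f\in S}\frac{|a_n(f)|}{n\,\Gamma(f)}.
$$
We have to bound $\Lambda_n$ from above, so we may assume that $n$ is large and $\Lambda_n\ge1$. From now on $f$ denotes a function attaining this maximum, and $K=\Ch\setminus f(\D)$. We call $R$ \emph{admissible} if $R_*\le R\le n^2/R_*$. The constant $R_*$ will be enlarged finitely many times, in a way that depends only on $\Gamma$.

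\begin{lemma}\label{lem-single}
For admissible $R$, the circle $|w|=R$ meets $K$ in exactly one point $w_R$.
\end{lemma}

\begin{proof}
The set $K$ is connected and joins $\overline\D$ to infinity, so it meets the circle. Suppose that it contains the two points $Re^{i(\theta\pm\vt)}$, where $0<\vt<\pi$. Following Brickman \cite{Br70}, put
$$
x=\frac{e^{-i\theta}f}R,\qquad\psi=\sqrt{1-2x\cos\vt+x^2},\qquad
f_\pm=Re^{i\theta}\,\frac{x\mp(\psi-1)}{1\pm\cos\vt},
$$
with $\psi(0)=1$. The two functions $x-\cos\vt\mp\psi$ have product $-\sin^2\vt$ and sum $2(x-\cos\vt)$, so each of them is univalent. Hence $f_+$ and $f_-$ belong to $S$ and are M\"obius transforms of each other. Comparing second coefficients we find $1/f_+-1/f_-=e^{-i\theta}/R$. Moreover,
$$
f=\tau_+f_++\tau_-f_-,\qquad\tau_\pm=\tfrac12(1\pm\cos\vt).
$$
On $|z|\le r_0$ we have $|f_\pm-f|=\tau_\mp|f_+-f_-|\le C\tau_\mp/R$. The extremality of $f$ then gives $|a_n(f_\pm)|\le(1+C\tau_\mp/R)|a_n(f)|$, and so
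$$
\tau_\mp|a_n(f_\mp)|\ge|a_n(f)|-\tau_\pm|a_n(f_\pm)|\ge\tau_\mp(1-C/R)\,|a_n(f)|.
$$
Since $\Lambda_n\ge1$, both functions satisfy $|a_n(f_\pm)|\ge(1-C/R)\,n\,\Gamma(f_\pm)$. For large $R_*$ this contradicts Lemma~\ref{lem-pair}.
\end{proof}

\section{Straightening the omitted set}\label{sect-straight}

Let $R$ be admissible. By Lemma~\ref{lem-single}, the set $K_R=K\cap\{|w|\le R\}$ is connected. Also $w_R$ depends continuously on $R$, since $K$ is closed, so $K_R$ grows along a Jordan arc. The domain
$$
\Om_R=\Ch\setminus K_R=f(\D)\cup\{|w|>R\}
$$
is simply connected. Let $\vp_R:\Om_R\to\D$ be conformal, with $\vp_R(0)=0$ and $\vp_R'(0)=e^{-t}>0$. Put $p=\vp_R(\infty)$, $\rho=|p|$ and
$$
\Phi_R=\frac{e^t\,\vp_R}{(1-\vp_R/p)(1-\overline p\,\vp_R)},\qquad g_R=\Phi_R\circ f\in S.
$$
Then $\Phi_R(w)\sim c_Rw$ at infinity for some $c_R\neq0$. The map $\Phi_R$ takes $\Om_R$ onto the complement of a radial segment $I_R$, whose endpoints have moduli
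$$
d_R=\frac{e^t\rho}{(1+\rho)^2}\qquad\text{and}\qquad\ell_R=\frac{e^t\rho}{(1-\rho)^2}.
$$
We measure the deviation of $g_R$ from a rotation of $k$ in two ways:
$$
\Delta_R=\log(4d_R),\qquad D_R=1-\frac{|a_n(g_R)|}n.
$$
Both are non-negative, by the one-quarter theorem and by de Branges' theorem.

\begin{lemma}\label{lem-geom}
For admissible $R$ the following hold.
\begin{itemize}
\item[(i)] If $|w|>R$ then $|\vp_R(w)-p|\le CR^{-1/2}$ and $|\Phi_R(w)|\ge R/C$.
\item[(ii)] $\Delta_R\le C/R$, \ $1\le|c_R|\le C$ \ and \ $R/C\le\ell_R\le CR$.
\item[(iii)] If $R'>R$ is admissible then $\Delta_R-\Delta_{R'}\le \frac CR\log|c_{R'}/c_R|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $e^{-t}(1/\vp_R^{-1}-1/w_R)^{-1}$ belongs to $S$. Since $K_R$ meets $\overline\D$, the one-quarter theorem gives $e^t\le8$. The growth theorem then gives
\be\label{near-circle}
1-|\vp_R(w)|\le4R^{-1/2},\qquad R<|w|\le\infty.
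\ee
Let $G$ be the Green function of $\Om_R$, extended by zero, and fix $w$ with $R<|w|<\infty$. The function $G(w,\cdot)$ is subharmonic inside the circle of radius $R$ and superharmonic outside it. Hence its maximum on the circle of radius $R/2$ is at most three times its mean on the circle of radius $R$, and this mean is at most $G(w,\infty)$. As $K_R$ meets every circle about the origin with radius in $[1,R]$, Beurling's projection theorem \cite[Ch.~III]{GM05} yields
$$
G(w,0)\le CR^{-1/2}G(w,\infty).
$$
On the other hand, with $z=\vp_R(w)$,
$$
G(w,\infty)=\frac12\log\Big(1+\frac{(1-\rho^2)(1-|z|^2)}{|z-p|^2}\Big)\le\frac{1-\rho^2}{|z-p|^2}\,G(w,0).
$$
Together with \eqref{near-circle} this gives $|z-p|^2\le C/R$. The bound for $\Phi_R$ follows, because $|1-\overline pz|\le1-\rho^2+|z-p|$.

(ii) The mean value property of $\log|\vp_R(f(z))/z|$ gives
$$
t=\lim_{r\to1}\frac1{2\pi}\int_0^{2\pi}G(f(re^{i\theta}),0)\,d\theta.
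$$
Where $|f|\le R$ the integrand tends uniformly to zero. By \eqref{weak} and \eqref{near-circle}, the rest of the circle contributes at most $C/R$. Thus $\Delta_R\le t\le C/R$.

The bound $|c_R|\ge1$ is \eqref{radial} for $\Phi_R^{-1}$, and $\ell_R\ge R/C$ follows from \eqref{near-circle}. By \eqref{weak}, for $r=1-1/n$,
$$
n\min\Gamma\le|a_n(f)|\le CM_1(r,f)\le CM_\infty(r,f)^{1/2}.
$$
So there is $z_0$ with $|z_0|=r$ and $|f(z_0)|\ge n^2/C\ge2R$, provided $R_*$ is large. The growth theorem for $g_R$ and for $c_RR/\Phi_R(R/z)\in S$ gives
$$
n^2\ge|g_R(z_0)|\ge\tfrac14|c_R|\,|f(z_0)|.
$$
Hence $|c_R|\le C$. The one-quarter theorem for $c_RR/\Phi_R(R/z)$ gives $\ell_R\le4|c_R|R$.

(iii) Since $K_R$ grows along a Jordan arc, $t$ is a continuous and strictly decreasing function of $R$. With $t$ as the parameter, L\"owner's equation holds:
$$
\partial_t\vp=-\vp\,H(\vp),\qquad H(z)=\frac{\xi+z}{\xi-z}.
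$$
Here $\xi\in\T$ is the image of the tip $w_R$, so $|\xi-p|\le CR^{-1/2}$ by (i). Write $H(p)=a+ib$ and $\beta=\arg(\xi/p)$. If $\vp(w)=p+p_1/w+\ldots$ at infinity, then $|c_R|=e^t\rho^2/((1-\rho^2)|p_1|)$, while
$$
\partial_t\log\rho=-a,\qquad\partial_t\log|p_1|=1-\tfrac12\re\,(1+H(p))^2.
$$
Using $4a=(1-\rho^2)|1+H(p)|^2$ we find
$$
\partial_t\log|c_R|=-b^2=-\frac{4\rho^2\sin^2\beta}{|\xi-p|^4},\qquad
\partial_t\Delta_R=1-\frac{1-\rho}{1+\rho}\,a=\frac{2\rho(1-\cos\beta)}{|\xi-p|^2}.
$$
Hence
$$
\partial_t\Delta_R=\frac{|\xi-p|^2}{2\rho(1+\cos\beta)}\,b^2\le\frac CR\,b^2,
$$
and (iii) follows by integration.
\end{proof}

The next lemma shows that a map in $\Sigma(I)$ essentially multiplies $a_n$ by $\ka$, as long as $I$ is small compared with $n^2$.

\begin{lemma}\label{lem-transfer}
Let $I$ be a radial segment in $0<|w|\le\ell$ and let $\Psi\in\Sigma(I)$ have $E=-\log|\ka|\le E_0$. If $g\in S$ omits $I$, then
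$$
|a_n(\Psi\circ g)-\ka\,a_n(g)|\le C\sqrt E\;\ell^{3/4}n^{-1/2},
$$
where $C$ depends only on $E_0$.
\end{lemma}

\begin{proof}
We may take $I$ to be real. Let $\Theta=\Psi-\ka w=\ka w(e^u-1)$. The Green function of $\Ch\setminus I$ with pole at infinity dominates that of $\Ch\setminus[-\ell,\ell]$. So it is at least $\log(|w|/\ell)$, and at least $|\im w|/(C\ell)$ when $|w|\le2\ell$. By \eqref{radial} and \eqref{point}, transferred to $\Ch\setminus I$, we get $|\Theta|\le C\sqrt E\,\ell$ for $|w|\ge3\ell/2$, and
$$
|u|^2\le2E\log\frac{C\ell}{|\im w|},\qquad|e^u-1|\le C\sqrt E\,\Big(\frac\ell{|\im w|}\Big)^{1/4}
$$
for $|w|\le2\ell$. Therefore
$$
\iint_{|w|>2\ell}|\Theta'|^2\le CE\ell^2,\qquad\iint_{|w|\le2\ell}\frac{|e^u-1|^2}{|w|}\le CE\ell.
$$

By \eqref{coef} it suffices to estimate $\iint_{U_n}|\Theta'(g)|\,|g'|$. We use the Cauchy--Schwarz inequality, the change of variables $w=g(z)$, and \eqref{weak}. The part of $U_n$ where $|g|>2\ell$ has area at most $C\ell^{-1/2}/n$, so it contributes at most $C(E\ell^2)^{1/2}(\ell^{-1/2}/n)^{1/2}$. For $|w|\le2\ell$ we have $|\Theta'|\le|\Psi||u'|+|e^u-1|$ and $|\Psi|\le C\ell$. Hence the remaining part contributes at most
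$$
C\Big(E\iint_{U_n}\min\{|\Psi\circ g|,C\ell\}^2\Big)^{1/2}+C\Big(E\ell\iint_{U_n}\min\{|g|,2\ell\}\Big)^{1/2}.
$$
Each of the three terms is at most $C(E\ell^{3/2}/n)^{1/2}$.
\end{proof}

We now use de Branges' theorem at all scales. What matters in the next estimate is that the coefficient of $D_R$ tends to zero as $R$ grows.

\begin{lemma}\label{lem-scales}
For admissible $R$ we have $\Delta_R\le C\big(D_R/R+n^{-2}\big)$.
\end{lemma}

\begin{proof}
Let $R_i=2^iR$ for $0\le i\le l$, where $R_l$ is the last admissible term. Put $E_i=\log|c_{R_i}/c_R|\le C$. The map $\Phi_R\circ\Phi_{R_i}^{-1}$ belongs to $\Sigma(I_{R_i})$, has $|\ka|=e^{-E_i}$, and takes $g_{R_i}$ to $g_R$. Since $|a_n(g_{R_i})|\le n$, Lemma~\ref{lem-transfer} gives
$$
1-D_R\le e^{-E_i}+C\sqrt{E_i}\,(R_i/n^2)^{3/4}.
$$
Thus $E_i\le C\big(D_R+(R_i/n^2)^{3/2}\big)$. By Lemma~\ref{lem-geom}, and because $E_i\ge0$,
$$
\Delta_R\le\Delta_{R_l}+C\sum_{i=1}^l\frac{E_i}{R_i}\le C\Big(\frac1{R_l}+\frac{D_R}R+\frac{R_l^{1/2}}{n^3}\Big).
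$$
Finally, $R_l$ is comparable to $n^2$.
\end{proof}

Fix an admissible $R$ and drop it from the notation $g_R,d_R,\ell_R,\Delta_R,D_R$. We rotate $f$, and $\Gamma$ with it, so that $I_R=[-\ell,-d]$. This changes none of the constants. Put $\Psi=\Phi_R^{-1}$ and $\ka=1/c_R$, and define $h$ and $\om$ by
$$
h=\frac{\Psi(4d\,k)}{4d},\qquad\frac{1+\om}{1-\om}=\sqrt{1+g/d},\quad\om(0)=0.
$$
Then $h\in S$ and
\be\label{factor}
f=\Psi\circ g,\qquad g=4d\,k\circ\om,\qquad\ga(h)=|\ka|.
\ee
The function $\om$ is holomorphic and univalent in $\D$, omits $\pm1$, and has $\om'(0)=e^{-\Delta}$. Since $k(1/\ze)=k(\ze)$ and $g$ is univalent, $\om(z)\om(z')\ne1$ for all $z,z'\in\D$. Let $\om^*=\om$ where $|\om|\le1$ and $\om^*=1/\om$ elsewhere. Then $\om^*$ is injective, and $f=4d\,h\circ\om^*$ wherever $|\om|\ne1$.

\begin{lemma}\label{lem-omega}
The function $L=\log(\om/z)$ satisfies $\iint_\D|L'|^2\le2\pi\Delta$. Moreover, if $0<\ve<1$ and $R\ge R(\ve)$, then:
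\begin{itemize}
\item[(i)] $\om$ extends holomorphically to $\{|z|<2,\ |z-1|>\ve\}$, where
$$
|\om(z)-z|\le C_\ve\big(\Delta+\sqrt\Delta/R\big),
$$
and $|\om|<1$ on the part of this set in $\D$;
\item[(ii)] if $z\in\D$ and $|z-1|\le\ve$ then $|\om^*(z)-1|\le2\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is the area theorem for Bieberbach--Eilenberg functions. Indeed, the set $\om(\{r<|z|<1\})$ has logarithmic area $2\pi\log\frac1r+\iint|L'|^2+o(1)$ as $r\to0$. It is disjoint from its reciprocal, and both avoid $\om(r\D)$ and its reciprocal. So this area is at most $2\pi\log(e^\Delta/r)+o(1)$.

By Lemma~\ref{lem-geom}, the sets omitted by $g$ and by $4d\,k$ coincide in a disk $|w|<R/C$. Hence $\chi=g^{-1}(4d\,k)$ extends, by reflection in $\T$, to a univalent map of $|\ze-1|>s$, where $s=CR^{-1/2}$. We have $\chi(0)=0$, and $\chi(\ze)\sim e^{-\Delta}\ze$ at infinity. By the area theorem,
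$$
e^\Delta\chi(\ze)=\ze+c_0+O(s^2/|\ze-1|),\qquad|\ze-1|\ge2s,
$$
and the values omitted by $e^\Delta\chi$ lie within $2s$ of $1+c_0$. Here $c_0=O(s^2)$ because $\chi(0)=0$, and $\Delta=O(s^2)$. If $\ze=\om^*(z)$ satisfies $|\ze-1|>2\ve$, then $z=\chi(\ze)=\ze+O(s^2/\ve)$. This proves (ii).

For large $R$ the range of $\chi$ contains $|z-1|>3s$. So $\chi^{-1}$ extends $\om$ to this set and preserves the two sides of $\T$. The extension of $L$ satisfies $L(1/\overline z)=-\overline{L(z)}$. Thus $L(0)=-\Delta$, $L(\infty)=\Delta$, and the Dirichlet integral of $L$ over $|z-1|>3s$ is at most $4\pi\Delta$. Consequently
$$
L(z)=\Delta+\sum_{\nu\ge1}\frac{l_\nu}{(z-1)^\nu},\qquad|l_\nu|\le2\sqrt\Delta\,(3s)^\nu.
$$
Setting $z=0$ gives $l_1=2\Delta+O(\sqrt\Delta\,s^2)$, and (i) follows.
\end{proof}

\section{Coefficients and majorants of the Hayman index}\label{sect-general}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
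Take $R=n^{2/5}$, which is admissible for large $n$. By Lemma~\ref{lem-omega}, on $|z|\le r_0$ we have $f=e^\Delta h\circ\om$, and therefore $|f-h|\le C(\Delta+\sqrt\Delta/R)$ there. Using \eqref{factor} and Lemma~\ref{lem-scales} we get, for large $n$,
$$
\frac{|\ka|}{\Gamma(f)}\le\frac{\Gamma(h)}{\Gamma(f)}\le1+C\Big(\frac DR+\frac{\sqrt D}{R^{3/2}}+\frac1{nR}\Big)\le1+D+Cn^{-6/5}.
$$
Lemma~\ref{lem-transfer} gives $|a_n(f)|\le|\ka|\,n(1-D)+CR^{3/4}n^{-1/2}$. Since $R^{3/4}n^{-3/2}=n^{-6/5}$, it follows that
$$
\Lambda_n\le(1+D)(1-D)+Cn^{-6/5}\le1+Cn^{-6/5}.
$$
This is the assertion for large $n$. The remaining values of $n$ are covered by increasing $C$.
\end{proof}

\section{Jenkins' inequality with a remainder}\label{sect-remainder}

For Theorem~\ref{thm-main} we need to know that a function which is almost extremal in Theorem~\ref{thm-J} inherits some of the boundary regularity of $J_\al$. All constants in this section are absolute.

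\begin{lemma}\label{lem-remainder}
Let $\al\in[0,2]$ and $h=\Psi\circ k$, where $\Psi\in\Sigma([-\ell,-\frac14])$ for some $\ell$. Then
$$
\de:=\log\frac{j(\al)}{\ga(h)}+\la^2\big(\re a_2(h)-\al\big)\ge0.
$$
Moreover, there are at most $C$ points $z_i$, with $|z_i|\le2$ and $|z_i-1|\ge\ve_0>0$, and a function $Q\ge0$ such that on $\frac19<|z|<1$,
$$
|(1/h)'(z)|\le C\Big(1+\sum_i|z-z_i|^{-1/3}\Big)+Q(z),\qquad\iint Q^2\le C\min\{\de,1\}^{1/2}.
$$
\end{lemma}

\begin{proof}
\underline{Step 1: reduction to a single slit.} Consider the Jordan arc that runs from $-\infty$ along the real axis to a thin ellipse with foci $-\ell$ and $-\frac14$, and then almost all the way around this ellipse. Take its image under $\Psi$. By the kernel theorem, the Riemann maps $h_\nu$ onto the complements of suitable arcs of this kind converge to $h$. The maps $h_\nu^{-1}\circ h$ extend by reflection to a fixed neighborhood of $z=1$. They are uniformly bounded there, so they converge to the identity. Hence $h_\nu$ has a double pole at a point of $\T$ tending to $1$, and $\ga(h_\nu/h_\nu'(0))\to\ga(h)$.

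The conclusion of the lemma passes to such limits, by Fatou's lemma along a subsequence on which the points $z_i$ converge. After normalizing and rotating, we may thus assume that $h$ is a single-slit map whose only pole on $\overline\D$ is a double pole at $z=1$.

\vskip.1cm
\noindent\underline{Step 2: a sum of squares.} By L\"owner's theorem, $h=e^th_t\circ\vp_t$, where $h_t\in S$, $\vp_0(z)=z$ and $\dot\vp=-\vp\,(\xi+\vp)/(\xi-\vp)$ for a continuous $\xi(t)\in\T$. The map $\vp_t$ is analytic at $1$. The points $\vp_t(1)=e^{i\theta(t)}$ and $\xi(t)=e^{i(\theta+\beta)}$ are distinct, since they correspond to the two ends of the slit. Put
$$
b=\dot\theta=\cot\frac\beta2,\qquad q=1+ib,\qquad N=|q|^2,\qquad\ze_t=e^{-i\theta}\vp_t.
$$
Then $e^{i\beta}=-\overline q/q$ and
\be\label{zeta}
\frac{\dot\ze}\ze=-\frac{\overline q-q\ze}{\overline q+q\ze}-ib=-\frac{N(1-\ze)}{\overline q+q\ze}.
\ee
So $\ze_t'(1)=\exp(\frac12\int_0^tN)$, and the growth theorem for $h_t$ gives $\ga(h)\le e^t/\ze_t'(1)^2$. Also $a_2(h)=-2\int_0^\infty e^{-t}\,\overline\xi\,dt$. Set
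$$
m(t)=2\la\,e^{-(t+i\theta)/2},\qquad Z=mq=X+iY,
$$
so that $\dot m=-Z/2$. We obtain
$$
\log\ga(h)-\la^2\re a_2(h)\le\int_0^\infty\mathcal L\,dt,\qquad\mathcal L=1-N-\frac{X^2-Y^2}{2N}.
$$

Consider the functions
$$
V_1(m)=2\log|m|+3+\tfrac12|m|^2-4\re m,\qquad V_2(m)=(\im m)^2-\tfrac12\re(m^2).
$$
Along $m(t)$ we have $\dot V_1=-1-|Z|^2/(2N)+2X$ and $\dot V_2=-Y\im m+\re(Z^2\overline q)/(2N)$. Since $N\im m=Y-bX$, this gives
$$
\dot V_1+\mathcal L=-\frac{(N-X)^2}N,\qquad\dot V_2+\mathcal L=-b^2\Big(1-\frac{X^2}N\Big)-N(\im m)^2.
$$
Let $T=2\log(2\la)$ and write $m(T)=e^{i\vt}$ with $|\vt|\le\pi$. Direct substitution shows that
$$
V_1(2\la)=\log j(\al)-\la^2\al,\qquad V_1(e^{i\vt})-V_2(e^{i\vt})=2(1-\cos\vt)^2.
$$
We use $V_1$ on $[0,T]$ and $V_2$ on $[T,\infty)$. As $V_2(0)=0$ and $X^2/N\le|m|^2=e^{T-t}$, we arrive at
\be\label{squares}
\de\ge\int_0^T\frac{(N-X)^2}N\,dt+2(1-\cos\vt)^2+\int_T^\infty\big[b^2(1-e^{T-t})+(\im m)^2\big]dt.
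\ee
In particular $\de\ge0$.

If $\de$ exceeds a small absolute constant we take $Q=|(1/h)'|$ and use the area theorem. So assume that $\de$ is small. Only \eqref{squares} is used below, so the case $\de=0$ follows by a limit and we may assume $\de>0$. Put $s=\de^{1/8}$, so that $|\vt|\le Cs^2$. We call a function \emph{negligible} if its $L^2$ norm on $\frac19<|z|<1$ is at most $Cs^2$. The function $Q$ will be a sum of negligible terms.

\vskip.1cm
\noindent\underline{Step 3: the times $t\ge T$.} Write $\ze=\ze_T$ and $h=e^{T+i\theta(T)}h^*\circ\ze$, where $h^*\in S$ is a rotation of $h_T$. L\"owner's formulas for $a_2$ and $a_3$ \cite[\S3.5]{Du83} show that the coefficient of $z$ in $1/h^*$ is
$$
b_1=a_2(h^*)^2-a_3(h^*)=2\int_T^\infty|m|^4e^{4i\psi}\,dt,\qquad\psi=\arg m+\arg q-\vt.
$$
We have $|m\sin\psi|\le|\im m|+\min\{|b|,1\}+|m\vt|$. Splitting the integral of $\min\{b^2,1\}$ at $T+\sqrt\de$ and using \eqref{squares}, we find
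$$
1-\re b_1\le16\int_T^\infty|m\sin\psi|^2\,dt\le C\sqrt\de.
$$
By the area theorem, $\iint_\D|(1/h^*-1/k)'|^2\le2\pi(1-\re b_1)\le Cs^4$. Also $|\ze|\ge1/C$ for $|z|>\frac19$. Therefore, up to a negligible term, $|(1/h)'|\le CB$, where
$$
B=|1-\ze^2|\,|\ze'|.
$$

\vskip.1cm
\noindent\underline{Step 4: the times $t\le T$.} Let $z=x^2$, and let $y_t(x)=\sqrt{\ze_t(x^2)}$ be the odd square root, with $y_0(x)=x$. Define
$$
W_m(y)=-\frac my-\overline m\,y+2\log\frac{1+y}{1-y}.
$$
Then
$$
W_m'(y)=\frac{P_m(y^2)}{y^2(1-y^2)},\qquad P_m(\ze)=(m-\overline m\ze)(1-\ze)+4\ze.
$$
For real $m$ this is a primitive of the square root of Jenkins' quadratic differential, and \eqref{v} below is an area inequality in the spirit of Garabedian and Schiffer \cite{GS67}. From \eqref{zeta},
$$
\partial_tW_{m(t)}(y_t)=\frac{Z+\overline Zy_t^2}{2y_t}-\frac{NP_m(y_t^2)}{2y_t(\overline q+qy_t^2)}=\frac{2(X-N)}{\sqrt N}\,e_t,\qquad e_t=\frac{\sqrt N\,y_t}{\overline q+qy_t^2},
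$$
and also
$$
\partial_t\log\frac{1+y_t(x)\overline{y_t(x')}}{1-y_t(x)\overline{y_t(x')}}=-2\,e_t(x)\,\overline{e_t(x')}.
$$
Integrating the last identity over $(0,\infty)$ shows that the functions $t\mapsto\sqrt\nu\,a_\nu(e_t)$, for odd $\nu$, are orthonormal. (This is the orthogonality that underlies the L\"owner proof of the Grunsky inequalities.) With $y=y_T$, Bessel's inequality and \eqref{squares} give
\be\label{v}
W_{e^{i\vt}}(y)=W_{2\la}(x)+v(x),\qquad v(0)=0,\qquad\iint_\D|v'|^2\le4\pi\de.
\ee
By \eqref{point}, the $L^2(\D)$ norm of $|v|^3e^{|v|}$ is at most $C\de^{3/2}=Cs^{12}$. Hence $|v'|/s$ and $|v|^3e^{|v|}/s^{10}$, regarded as functions of $z$, are negligible.

\vskip.1cm
\noindent\underline{Step 5: the estimate of $B$.} On the set where $|1+\ze|\le s$ the function $B$ is negligible, by a change of variables. So let $|1+\ze|>s$. We have
\be\label{P}
|P_{e^{i\vt}}(\eta)-(1+\eta)^2|\le2\vt^2+2|\vt|\,|1+\eta|,\qquad|\eta|\le1,
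\ee
and therefore $|P_{e^{i\vt}}(\ze)|\ge\frac12|1+\ze|^2$. The quantity $|\re W_m(y)|+2\log|1-y^2|$ is bounded when $m$ and $1/y$ are bounded. So \eqref{v} implies $|1-\ze|^2\le C|1-z|^2e^{|v|}$. Differentiating \eqref{v} we obtain
$$
B\le C\,\frac{|1-\ze|^2}{|1+\ze|}\big(|W_{2\la}'(x)|+|v'|\big)\le C\,\frac{|P_{2\la}(z)|\,e^{|v|}}{|1+\ze|}+C\,\frac{|v'|}s.
$$
The last term is negligible. Where $|v|>s^3$, the first term is at most $C|v|^3e^{|v|}/s^{10}$, which is also negligible. Where $|v|\le s^3$ and $|1+\ze|>\frac12$, the first term is bounded.

It remains to estimate $|P_{2\la}(z)|/|1+\ze|$ when $|v|\le s^3$ and $s<|1+\ze|\le\frac12$. Choose the sign so that $|y\mp i|\le|1+\ze|$, and let $F=W_{2\la}-W_{e^{i\vt}}(\pm i)$. Integrating $W'_{e^{i\vt}}$ along the segment from $\pm i$ to $y$, and using \eqref{P} and \eqref{v}, we get $|F(x)|\le C|1+\ze|^3$. In particular $W_{2\la}(x)$ is bounded. So $x$ lies in a fixed compact set
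$$
\mathcal K=\{\tfrac13\le|x|\le1,\ |1-x^2|\ge2\ve_0\},
$$
and $|P_{2\la}(z)|/|1+\ze|\le C|F'(x)|\,|F(x)|^{-1/3}$.

The functions $F$ form a compact family of non-constant holomorphic functions on a domain containing $\mathcal K$. Hence $F=F_1\prod(x-x_i)$, with boundedly many zeros $x_i$ in a small fixed neighborhood of $\mathcal K$, and with $F_1$, $1/F_1$ and $F_1'$ uniformly bounded on $\mathcal K$. Thus on $\mathcal K$,
$$
|F'|\,|F|^{-1/3}\le|F|^{2/3}\Big(C+\sum_i\frac1{|x-x_i|}\Big)\le C\Big(1+\sum_i|x-x_i|^{-1/3}\Big).
$$
Taking $z_i=x_i^2$, for both choices of sign, completes the proof.
\end{proof}

\section{Coefficients with $|a_2|$ prescribed}\label{sect-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with the lower bound. Lemma~\ref{lem-remainder} applies to $J_\al$ with $\de=0$, so $\iint_{U_n}|(1/J_\al)'|\le C/n$. By \eqref{coef} and \eqref{compare},
$$
|a_n(J_\al)-j(\al)\,n|\le C\iint_{U_n}\big(|(1/J_\al)'|+|(1/k)'|\big)\le\frac Cn.
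$$

For the upper bound we take $\Gamma=j(|a_2|)$ and show that $\Lambda_n\le1+Cn^{-2}$. As before, $n$ is large, $\Lambda_n\ge1$ and $f$ is extremal. Let $\al=|a_2(f)|$, let $g,h,\om,\ka$ be as in \eqref{factor}, and let $\de$ be the quantity that Lemma~\ref{lem-remainder} attaches to $h$ and $\al$.

Since $g$ omits $-d$, we have $|a_2(g)-1/d|\le2$, and so $\re a_2(g)\ge2-4\Delta$. Therefore
$$
\re a_2(h)=2+e^\Delta\re\big(a_2(f)-a_2(g)\big)\le\al+C\Delta.
$$
By the definition of $\de$ and Lemma~\ref{lem-scales},
$$
\log\frac{|\ka|}{j(\al)}\le C\Delta-\de\le C\Big(\frac DR+\frac1{n^2}\Big)-\de.
$$
We now fix $R$ to be a sufficiently large absolute constant, so that
\be\label{main-term}
\frac{|\ka\,a_n(g)|}{n\,j(\al)}=\frac{|\ka|}{j(\al)}\,(1-D)\le e^{-\de-D/2}+Cn^{-2}.
\ee
We also take $R$ large enough to apply Lemma~\ref{lem-omega} with $\ve=\ve_0/4$ and $\ve=\ve_0/8$. For large $R$ it gives two facts about $z\in\D$. If $|z-1|\le\ve_0/4$ then $|\om^*(z)-z_i|\ge\ve_0/2$. On the rest of $\D$ we have $\om^*=\om$ and, by Cauchy's estimate, $|\om(z)-\om(z')|\ge\frac12|z-z'|$.

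We next estimate $a_n(f)-\ka a_n(g)$. On $U_n$ we have $|g|\ge\frac29$, hence $|\om^*|>\frac19$. Almost everywhere on $U_n$,
$$
f=4d\,h\circ\om^*,\qquad g=4d\,k\circ\om^*,\qquad|(\om^*)'|\le|\om'/\om|\le2+|L'|.
$$
Thus \eqref{compare} and Lemma~\ref{lem-remainder} give
$$
|f'-\ka g'|\le C\Big(1+|L'|+Q(\om^*)\,|(\om^*)'|+\mathbf 1_{\{|z-1|>\ve_0/4\}}\sum_i|\om-z_i|^{-1/3}\Big),
$$
where we used that $\om'$ is bounded for $|z-1|>\ve_0/4$. By the lower bound for $|\om(z)-\om(z')|$, the last term has bounded integral over each circle $|z|=r$. The area of $U_n$ is less than $2\pi/n$, and $\om^*$ is injective. So \eqref{coef}, the Cauchy--Schwarz inequality and Lemma~\ref{lem-omega} yield
\be\label{error-term}
|a_n(f)-\ka\,a_n(g)|\le\frac Cn+\frac C{\sqrt n}\Big(\sqrt\Delta+\min\{\de,1\}^{1/4}\Big).
\ee

Let $\Xi=\min\{\de+D,1\}$. By Lemma~\ref{lem-scales}, $\sqrt\Delta\le C(\Xi^{1/4}+1/n)$. Combining \eqref{main-term} and \eqref{error-term} we get
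$$
\Lambda_n\le1-\frac\Xi4+C\,\Xi^{1/4}n^{-3/2}+Cn^{-2}.
$$
Young's inequality with exponents $4$ and $4/3$ gives $C\,\Xi^{1/4}n^{-3/2}\le\Xi/4+C'n^{-2}$. Hence $\Lambda_n\le1+Cn^{-2}$, and so $A_n(\al)\le j(\al)\,n+C/n$ for all $\al$ and all large $n$. Increasing $C$ covers the remaining values of $n$.
\end{proof}

\end{document}
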